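# Trend filtering is minimax rate optimal for every design

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tibshirani [*Ann. Statist.* **42** (2014) 285–323] showed that $k$th order trend filtering attains the minimax rate over functions whose $k$th derivative has total variation at most $C$. The result assumed evenly spaced inputs, sub-Gaussian errors and a restriction on the growth of $C$. We determine the minimax risk, up to factors depending only on $k$, for every set of inputs, every $C$ and every noise level, and we show that trend filtering always attains it. The risk depends on the inputs only through their quantization error. The upper bound needs only four moments of the errors. For Gaussian errors, tuning by Stein's unbiased risk estimate attains the same bound without knowledge of $C$ and without logarithmic factors. For evenly spaced inputs we prove two further results. Trend filtering of every order attains the optimal rate on subintervals and at single points, under local assumptions alone. Also, at a common tuning parameter, its mean squared distance to the locally adaptive regression spline is $o_{\mathbb P}(n^{-5/2})$, far below the minimax rate.

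## 1. Introduction

We consider the regression model
$$y_i=f_0(x_i)+\varepsilon_i,\qquad i=1,\dots,n. \tag{1}$$
The inputs $x_1<\dots<x_n$ are arbitrary real numbers. The errors are i.i.d. with $\mathbb E\varepsilon_i=0$ and $\mathbb E\varepsilon_i^4\le3\sigma^4$, which includes the case $N(0,\sigma^2)$. We write $\beta^0=(f_0(x_1),\dots,f_0(x_n))$.

Fix an integer $k\ge0$ and let $n\ge k+2$. With square brackets denoting divided differences, put
$$(D\beta)_j=k!\,\big(\beta[x_{j+1},\dots,x_{j+k+1}]-\beta[x_j,\dots,x_{j+k}]\big),\qquad j=1,\dots,n-k-1, \tag{2}$$
and $V(\beta)=\|D\beta\|_1$. The $k$th order trend filtering estimate (Steidl, Didas and Neumann, 2006; Kim et al., 2009) is
$$\hat\beta=\operatorname*{argmin}_{\beta\in\mathbb R^n}\ \tfrac12\|y-\beta\|^2+\lambda V(\beta). \tag{3}$$
When $x_i=i/n$ we have $D=n^k\Delta^{k+1}$, where $\Delta$ is the forward difference. Then (3) is the problem in Tibshirani (2014), up to a factor $k!$ in $\lambda$.

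The class of interest is
$$\mathcal F_k(C)=\{f:\ f\text{ is $k$ times weakly differentiable and }\mathrm{TV}(f^{(k)})\le C\},$$
on any interval containing the inputs.

### 1.1. Known convergence rates

Mammen and van de Geer (1997) proved that locally adaptive regression splines estimate $f_0\in\mathcal F_k(C)$ at the rate $n^{-(2k+2)/(2k+3)}$. For evenly spaced inputs this rate is minimax, and no linear smoother attains it (Donoho and Johnstone, 1998). Tibshirani (2014) transferred the rate to trend filtering by showing that the two estimators approach each other at the same speed. That argument covers $C=O(n^{(k+2)/(2k+2)})$ and compares the estimators at tuning parameters $\lambda$ and $(1+\delta)\lambda$.

Wang, Smola and Tibshirani (2014) allowed uneven inputs with maximum gap $O(\log n/n)$, and Sadhanala and Tibshirani (2019) treated random inputs with a regular density. For evenly spaced inputs and Gaussian errors, Guntuboyina et al. (2020) bounded the risk of the constrained estimator for all $C$, with an extra term $\sigma^2\log(en)/n$. In the same setting Ortelli and van de Geer (2021) proved oracle inequalities with logarithmic factors. Both papers also give faster rates for piecewise polynomial signals, which we do not study.

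These results concern designs that fill an interval regularly. They do not give the minimax risk of a clustered, fractal or unbounded design, or say whether trend filtering attains it. In convex regression, for comparison, the geometry of the design is known to affect the rate (Bellec, 2018).

Three related questions have partial answers.

- *Tuning.* Chaudhuri and Chatterjee (2022) showed that a cross-validated version of trend filtering is minimax up to logarithmic factors. Bellec and Zhang (2021) gave general oracle inequalities for tuning by Stein's unbiased risk estimate (SURE).
- *Heavy tails.* Madrid Padilla and Chatterjee (2022) handled these by changing to the quantile loss. Han and Wellner (2019) studied least squares over bounded classes with random inputs.
- *Pointwise error.* Bounds are known for $k=0$ (Zhang and Chatterjee, 2023; Chatterjee, 2026). For $k\ge1$, Chatterjee (2026) notes the difficulty of a local analysis of trend filtering and proves pointwise bounds for a different estimator.

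### 1.2. Summary of our results

For $1\le m\le n$, define the quantization error of the inputs,
$$Q_m=\min_{T\subset\mathbb R,\ 1\le|T|\le m}\ \sum_{i:\,x_i\notin T}\operatorname{dist}(x_i,T)^{2k}. \tag{4}$$
For $k=0$ this is $n-m$, and for $k=1$ it is the optimal cost of $m$-means clustering. The sequence $Q_m$ is nonincreasing, and it vanishes only at $m=n$. Let
$$m_*=m_*(C)=\min\{m\ge1:\ C^2Q_m\le\sigma^2m^3\}. \tag{5}$$
Our findings are as follows.

- For every design, every $C>0$ and every $\sigma>0$, under Gaussian errors,
$$\inf_{\tilde\beta}\sup_{f_0\in\mathcal F_k(C)}\frac1n\mathbb E\|\tilde\beta-\beta^0\|^2\ \asymp\ \sup_{f_0\in\mathcal F_k(C)}\frac1n\mathbb E\|\hat\beta-\beta^0\|^2\ \asymp\ \frac{\sigma^2m_*}{n}. \tag{6}$$
Here $\hat\beta$ uses $\lambda=\sigma^2m_*/C$, and the constants depend only on $k$. The upper bound holds under the fourth moment condition (Theorems 1 and 2, Corollary 1).
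- Choosing $\lambda$ by SURE over an explicit grid attains (6) for all $C$ at once (Theorem 3).
- For evenly spaced inputs, the error on a subinterval or at a point is controlled by the behavior of $f_0$ nearby, at the optimal rate (Theorem 4, Corollary 2).
- For evenly spaced inputs, trend filtering and locally adaptive regression splines with the same $\lambda$ are polynomially closer than the minimax rate (Theorem 5). Tibshirani (2014) observed this closeness numerically and left a sharper analysis open.

Section 2 collects three lemmas, and Section 3 proves (6) and treats tuning. Section 4 gives the local rates. Section 5 makes the comparison with splines, and Section 6 discusses what remains open. The longer proofs are in the Appendix.

Throughout, $c$ denotes a positive constant that depends only on $k$ and may change between occurrences. The norm $\|\cdot\|$ is Euclidean, and $a^+=\max(a,0)$. A *block* is a set of consecutive indices. For a block $B$ we let $R(B)=\{j:\{j,\dots,j+k+1\}\subseteq B\}$ and $V_B(\beta)=\sum_{j\in R(B)}|(D\beta)_j|$. A subscript $B$ on a norm means that only entries, or differences of entries, from $B$ are used.

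## 2. The penalty and the geometry of the inputs

The estimate (3) is characterized by the existence of a vector $w$ with
$$y-\hat\beta=D^Tw,\qquad\|w\|_\infty\le\lambda,\qquad w_j(D\hat\beta)_j=\lambda|(D\hat\beta)_j|\ \text{ for all }j. \tag{7}$$

### 2.1. The falling factorial basis

Let $\pi_j(x)=\frac1{k!}\prod_{l=1}^k(x-x_{j+l})$, and let $h_j\in\mathbb R^n$ have entries $\pi_j(x_i)1\{i>j+k\}$. The following facts are standard; see Wang, Smola and Tibshirani (2014) and Tibshirani (2022).

**Lemma 1.** *(a) On any block $B$, the vector $\beta-\sum_{j\in R(B)}(D\beta)_jh_j$ agrees with a polynomial of degree at most $k$.*

*(b) If $\beta_i=f(x_i)$ for all $i$, then $V(\beta)\le\mathrm{TV}(f^{(k)})$.*

*Proof.* The vector $h_j$ vanishes for $i\le j+k$ and agrees with $\pi_j$ for $i\ge j+1$. Thus $k!\,h_j[x_s,\dots,x_{s+k}]=1\{s>j\}$, and $Dh_j$ is the $j$th coordinate vector. The vector in (a) therefore has equal $k$th divided differences throughout $B$, which proves (a).

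For (b), the Hermite–Genocchi formula gives
$$k!\,f[x_j,\dots,x_{j+k}]=\mathbb E f^{(k)}\Big(\sum_{l=0}^k\rho_lx_{j+l}\Big), \tag{8}$$
where $\rho$ is uniform on the probability simplex. For each $\rho$ the argument of $f^{(k)}$ increases with $j$. Summing absolute differences over $j$ gives (b). ∎

### 2.2. Two roles of the quantization error

The first role of $Q_m$ is to measure how many orthogonal directions have small penalty.

**Lemma 2.** *There is a constant $b$, depending only on $k$, with the following property. For each $1\le m<n$ there are functions $g_1,\dots,g_m$ whose vectors of values at the inputs are orthonormal and which satisfy $\mathrm{TV}(g_l^{(k)})\le b\sqrt{m/Q_m}$.*

*Proof.* For $k=0$, take normalized indicators of $m$ disjoint intervals, each containing $\lfloor n/m\rfloor\ge Q_m/m$ inputs.

For $k\ge1$, put $\eta=Q_m/m$ and
$$\omega(s,t)=\sum_{s<x_i<t}\min(x_i-s,\,t-x_i)^{2k}.$$
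This is continuous and nondecreasing in $t$, and equals $\sum_{x_i>s}(x_i-s)^{2k}$ for large $t$. Starting from $t_0=x_1$, choose $t_1,t_2,\dots$ with $\omega(t_{l-1},t_l)=\eta$ for as long as possible. If this stopped after $M<m$ steps, the set $\{t_0,\dots,t_M\}$ would have cost less than $(M+1)\eta\le Q_m$ in (4), a contradiction. So we obtain $m$ disjoint intervals $(s,t)$ with $\omega(s,t)=\eta$.

On each interval take $g(x)=\{(x-s)(t-x)/(t-s)\}^k$, extended by zero. By scaling, $\mathrm{TV}(g^{(k)})$ is a finite constant depending only on $k$. Also $\sum_ig(x_i)^2\ge4^{-k}\eta$. Normalizing these functions proves the lemma. ∎

The second role is to measure how much of the noise the penalty fails to absorb. Define
$$Z_\lambda=\min\{\|\varepsilon-D^Tw\|:\ \|w\|_\infty\le\lambda/2\},$$
so that
$$|\langle\varepsilon,v\rangle|\le Z_\lambda\|v\|+\tfrac\lambda2V(v)\qquad\text{for all }v\in\mathbb R^n. \tag{9}$$
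Distances of this kind are a familiar tool for proximal denoising (Oymak and Hassibi, 2016).

**Lemma 3.** *For every design, every $\lambda>0$ and every $1\le m\le n$,*
$$\mathbb EZ_\lambda^2\le c\,\big(\sigma^2m+\sigma^4Q_m/\lambda^2\big).$$

The proof is in Appendix A.1. It rests on one observation. To the right of a point $t$, a falling factorial function equals $(x-t)^k$ times a monotone function with values in $[0,1]$, whatever the spacing of the inputs. This reduces order $k$ to a weighted problem of order zero, whose total weight is $Q_m$.

## 3. Rates of convergence

### 3.1. The minimax risk of a given design

**Theorem 1.** *Let the errors in (1) be $N(0,\sigma^2)$. For every design and every $C>0$,*
$$\inf_{\tilde\beta}\sup_{f_0\in\mathcal F_k(C)}\mathbb E\|\tilde\beta-\beta^0\|^2\ge\sigma^2m_*/c,$$
*where the infimum is over all estimators.*

*Proof.* If $m_*=1$, the two constant functions $\pm\sigma/\sqrt n$ give the bound. Otherwise put $m=m_*-1\ge m_*/2$. By (5), $\sigma m\sqrt{m/Q_m}<C$.

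Take $g_1,\dots,g_m$ from Lemma 2. Every function $(\sigma/b)\sum_l\xi_lg_l$ with $\xi_l=\pm1$ then lies in $\mathcal F_k(C)$. Give the signs independent uniform priors. Since the $g_l$ are orthonormal at the inputs, the problem splits into $m$ independent problems of estimating $\pm\sigma/b$ in $N(0,\sigma^2)$ noise. Each has Bayes risk at least $\sigma^2/c$. ∎

### 3.2. The risk of trend filtering

**Theorem 2.** *For every design, every $f_0$ and every $\lambda>0$,*
$$\mathbb E\big[\|\hat\beta-\beta^0\|^2+\lambda V(\hat\beta)\big]\le\min_\beta\big\{\|\beta-\beta^0\|^2+3\lambda V(\beta)\big\}+c\min_{1\le m\le n}\Big\{\sigma^2m+\frac{\sigma^4Q_m}{\lambda^2}\Big\}.$$

*Proof.* By (7), $\langle y-\hat\beta,\beta-\hat\beta\rangle\le\lambda V(\beta)-\lambda V(\hat\beta)$ for every $\beta$. Together with (9), this gives
$$\begin{aligned}\|\hat\beta-\beta^0\|^2+\|\hat\beta-\beta\|^2-\|\beta-\beta^0\|^2&=2\langle\hat\beta-\beta^0,\hat\beta-\beta\rangle\\&\le2\langle\varepsilon,\hat\beta-\beta\rangle+2\lambda V(\beta)-2\lambda V(\hat\beta)\\&\le Z_\lambda^2+\|\hat\beta-\beta\|^2+3\lambda V(\beta)-\lambda V(\hat\beta).\end{aligned}$$
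Hence, for every realization of the errors,
$$\|\hat\beta-\beta^0\|^2+\lambda V(\hat\beta)\le\|\beta-\beta^0\|^2+3\lambda V(\beta)+Z_\lambda^2. \tag{10}$$
Take expectations and apply Lemma 3. ∎

Now set $\beta=\beta^0$ and use Lemma 1(b). The inequality in (5) holds for every $m\ge m_*$, so we obtain the following.

**Corollary 1.** *Let $f_0\in\mathcal F_k(C)$ and $m_*\le m\le n$, and take $\lambda=\sigma^2m/C$. Then*
$$\frac1n\mathbb E\|\hat\beta-\beta^0\|^2\le c\,\frac{\sigma^2m}{n}.$$
*With $m=m_*$ and Theorem 1, this proves (6).*

Multiplying $\lambda$ by a fixed factor affects only the constant. We illustrate the result on three kinds of design.

*Inputs in $[0,1]$.* An evenly spaced $T$ shows that $Q_m\le nm^{-2k}$. Thus Corollary 1 applies with $m=\min(n,\lceil\bar m\rceil)$, where
$$\bar m=(nC^2/\sigma^2)^{1/(2k+3)}. \tag{11}$$
This gives the rates of Tibshirani (2014), in expectation, with no condition on the gaps or on $C$. If $x_i=i/n$ and $m\le n/4$, at least half the inputs are farther than $1/(8m)$ from any $m$ points. So $Q_m\asymp nm^{-2k}$ in that range, and $m_*\asymp\min(n,1+\bar m)$.

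*A fractal design.* Let the inputs be the $n=2^L$ left endpoints at stage $L$ of the middle-thirds Cantor construction, and let $d=\log2/\log3$. The $2^l$ intervals at stage $l$ have length $3^{-l}$ and are separated by at least $3^{-l}$. It follows that $Q_m\asymp nm^{-2k/d}$ for $m\le n/4$. For fixed $C$ and $\sigma$, the rate (6) is $n^{-(2k+2d)/(2k+3d)}$, which is faster than the classical rate when $k\ge1$.

*A geometric design.* If $x_i=2^{-i}$ and $k\ge1$, then $Q_m\asymp4^{-km}$ for $m<n$. The rate (6) is $(\sigma^2/n)\min\{n,\log(2+C/\sigma)\}$.

**Remark.** The exponent four in the moment condition cannot be lowered in Theorem 2. Take $k=0$ and $f_0=0$. By (7), $|y_i-\hat\beta_i|\le2\lambda$, so the risk is at least $n\,\mathbb E\{(|\varepsilon_1|-2\lambda)^+\}^2$. A bound of order $1+n/\lambda^2$ for all $n$ and $\lambda$ therefore forces $\mathbb P(|\varepsilon_1|>t)=O(t^{-4})$.

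**Remark.** By Lemma 1(b), the proof of Theorem 2 also works with the penalty $\mathrm{TV}(f^{(k)})$, minimized over all functions. So the unrestricted locally adaptive regression spline of Mammen and van de Geer (1997) attains (6) as well.

### 3.3. Functions with unknown total variation

The tuning parameter in Corollary 1 depends on $C$. To remove this dependence, let $\mathcal M$ consist of $n$ and the powers $1,2,4,\dots$ that are smaller than $n$. For $m\in\mathcal M$, let $\hat\beta_m$ be the estimate (3) at
$$\lambda_m=\sigma\sqrt{Q_m/m}.$$
Let $\mathrm{df}_m=\|D\hat\beta_m\|_0+k+1$, the usual unbiased estimate of its degrees of freedom, and choose
$$\hat m\in\operatorname*{argmin}_{m\in\mathcal M}\ \|y-\hat\beta_m\|^2+2\sigma^2\,\mathrm{df}_m.$$
This is SURE with its standard factor 2. The rule involves no unspecified constants.

**Theorem 3.** *Let the errors be $N(0,\sigma^2)$. For every design, every $C\ge0$ and every $f_0\in\mathcal F_k(C)$,*
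$$\frac1n\mathbb E\|\hat\beta_{\hat m}-\beta^0\|^2\le c\,\frac{\sigma^2m_*(C)}{n}.$$

The proof is in Appendix A.2. No logarithm appears because Lemma 2 forces the loss at $\lambda_m$ to be at least of order $\sigma^2m$, for every $f_0$. This outweighs the fluctuations of SURE, except with probability exponentially small in $m$.

## 4. Local rates of convergence

In this section $x_i=i/n$. We attach to $\lambda$ a bandwidth, measured in numbers of observations:
$$H=(\lambda n^k/\sigma)^{2/(2k+1)}.$$

**Theorem 4.** *Suppose $1\le H\le n$. Let $I$ be a block with $|I|\ge H$, and let $J$ be the set of indices in $\{1,\dots,n\}$ within distance $H$ of $I$. For every $f_0$ and every $\beta\in\mathbb R^n$,*
$$\mathbb E\big[\|\hat\beta-\beta\|_I^2+\lambda V_I(\hat\beta-\beta)\big]\le c\,\Big\{\|\beta-\beta^0\|_J^2+\lambda V_J(\beta)+\frac{\sigma^2|I|}{H}\Big\}.$$

The estimate is computed from all the data, but the bound does not involve $f_0$ outside $J$. For example, take $\lambda\asymp n^{1/(2k+3)}$. The rate $n^{-(2k+2)/(2k+3)}$ then holds on any fixed interval near which $f_0^{(k)}$ has bounded variation, however rough or large $f_0$ is elsewhere.

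The proof, in Appendix A.3, adapts the Caccioppoli inequality and the iteration argument of elliptic regularity theory (Giaquinta, 1983). Because it also controls the local penalty, it yields pointwise bounds.

**Corollary 2.** *Fix $\sigma$, $x\in[0,1]$ and $0<\alpha\le k+1$. Suppose that $|f_0(u)-p(u)|\le L|u-x|^\alpha$ for $u$ near $x$, where $p$ is a polynomial of degree at most $k$. Let $x_i$ be an input nearest to $x$. If $\lambda\asymp n^{(\alpha-k)/(2\alpha+1)}$, then*
$$\mathbb E|\hat\beta_i-f_0(x)|=O\big(n^{-\alpha/(2\alpha+1)}\big).$$
*In particular, if $f_0\in\mathcal F_k(C)$ and $\lambda\asymp n^{1/(2k+3)}$, the error is $O(n^{-(k+1)/(2k+3)})$ at almost every $x$.*

*Proof.* Here $H\asymp n^{2\alpha/(2\alpha+1)}$. Apply Theorem 4 with $\beta_j=p(x_j)$ and a block $I\ni i$ of length $\lceil H\rceil$. The right side is $O(1)$.

Put $v=\hat\beta-\beta$. Inequality (A.5) of the Appendix, with $l=0$, gives
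$$|v_i|\le cH^{-1/2}\{\|v\|_I+\lambda V_I(v)/\sigma\}.$$
So $\mathbb E|v_i|=O(H^{-1/2})$, while $|p(x_i)-f_0(x)|=O(1/n)$.

For the last claim, a function of bounded variation is differentiable almost everywhere. At any point where $f_0^{(k)}$ is differentiable, the hypothesis holds with $\alpha=k+1$. ∎

The rate $n^{-\alpha/(2\alpha+1)}$ is the pointwise minimax rate over Hölder classes (Tsybakov, 2009, Chapter 2).

## 5. Comparison to locally adaptive regression splines

Again let $x_i=i/n$. As in Tibshirani (2014), let $\mathcal G_k$ be the space of splines of degree $k$ with knots among $t_j=x_{j+\lfloor k/2\rfloor+1}$, $j=1,\dots,n-k-1$. Let $\tilde\beta$ be the vector of fitted values of
$$\tilde f=\operatorname*{argmin}_{f\in\mathcal G_k}\ \tfrac12\sum_{i=1}^n(y_i-f(x_i))^2+\lambda\,\mathrm{TV}(f^{(k)}).$$
For $k\le1$ we have $\tilde\beta=\hat\beta$, so we consider $k\ge2$.

**Theorem 5.** *Let $k\ge2$ and $f_0\in\mathcal F_k(C)$, where $C$ may depend on $n$. Suppose that $\bar m$ in (11) satisfies $1\le\bar m=o(n^{(2k+1)/(2k+2)})$. If $\hat\beta$ and $\tilde\beta$ use the same tuning parameter $\lambda\asymp\sigma^2\bar m/C$, then*
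$$\frac1n\|\hat\beta-\tilde\beta\|^2=O_{\mathbb P}\Big(\frac{\sigma^2\bar m}{n}\cdot\frac{\bar m^{(4k+4)/(2k+1)}}{n^2}\Big).$$
*For fixed $C$ and $\sigma$, this is*
$$O_{\mathbb P}\big(n^{-3+(6k+5)/\{(2k+1)(2k+3)\}}\big)=o_{\mathbb P}(n^{-5/2}).$$

The first factor is the minimax rate, which is the bound in Theorems 1 and 2 of Tibshirani (2014). The second factor tends to zero. The growth condition in that paper corresponds to $\bar m=O(n^{1/(k+1)})$, so the gain is polynomial throughout its range. For cubic trend filtering and fixed $C$, the bound improves from $n^{-8/9}$ to $n^{-166/63}$. The proof is in Appendix A.4.

## 6. Extensions and discussion

Up to constants, the difficulty of estimation over $\mathcal F_k(C)$ is determined by the balance $\sigma^2m^3\approx C^2Q_m$. Trend filtering attains this limit for every design. Results for random inputs, with error measured at the inputs, follow by conditioning and bounding $Q_m$. The theory of quantization provides such bounds for many distributions, including ones with unbounded support (Graf and Luschgy, 2000).

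Several questions remain. Our constants are not sharp. Theorem 3 requires Gaussian errors of known variance, and it covers a grid of tuning parameters rather than the whole solution path. Theorems 4 and 5 are proved only for evenly spaced inputs. The tuning parameter in Corollary 2 depends on $\alpha$. Finally, we do not know whether the exponent in Theorem 5 is the best possible.

## Appendix: Proofs

### A.1. Proof of Lemma 3

We partition the indices adaptively, in the spirit of Birman and Solomyak (1967), and then truncate the errors as in the Marcinkiewicz interpolation theorem.

*Step 1: good blocks.* Let $\Pi_B$ be the orthogonal projection onto polynomials of degree at most $k$ on the block $B$. For $j\in R(B)$, put
$$w_j(B)=\langle\varepsilon_B-\Pi_B\varepsilon_B,\,(h_j)_B\rangle.$$
Call $B$ *good* if $|w_j(B)|\le\lambda/2$ for all $j\in R(B)$, and *bad* otherwise. Singletons are good.

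Given a partition into good blocks, set $w_j=w_j(B)$ when $j\in R(B)$ for a block $B$ of the partition, and $w_j=0$ otherwise. By Lemma 1(a), $\langle w,Dv\rangle=\sum_B\langle\varepsilon_B-\Pi_B\varepsilon_B,v_B\rangle$ for all $v$. So $\varepsilon-D^Tw$ equals $\Pi_B\varepsilon_B$ on each $B$, and
$$Z_\lambda^2\le\sum_B\|\Pi_B\varepsilon_B\|^2. \tag{A.1}$$

*Step 2: cells.* Let $T$ attain the minimum in (4). The inputs lying in $T$ form at most $m$ singletons. Group the other inputs by their nearest point $t\in T$, breaking ties to the left, and by the side of $t$ on which they lie. This gives at most $2m$ blocks, which we call *cells*.

In a cell put $a_i=|x_i-t|^k$, and for a sub-block $B$ put $W(B)=\sum_{i\in B}a_i^2$. The weights $W$ of the cells sum to $Q_m$. Let $S_B$ be the largest absolute partial sum of $a_i\varepsilon_i$ over $B$, starting from the end farthest from $t$. We claim that
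$$|w_j(B)|\le S_B+\sqrt{W(B)}\,\|\Pi_B\varepsilon_B\|\qquad\text{for }j\in R(B). \tag{A.2}$$

Suppose the cell lies to the right of $t$. On $B$, the $i$th entry of $h_j$ is $a_iq_i$, where
$$q_i=\frac{1\{i>j+k\}}{k!}\prod_{l=1}^k\frac{x_i-x_{j+l}}{x_i-t}.$$
This sequence is nondecreasing and lies in $[0,1]$. Summation by parts gives $|\sum_{i\in B}\varepsilon_ia_iq_i|\le S_B$. Since also $\|h_j\|_B^2\le W(B)$, we obtain (A.2).

If the cell lies to the left of $t$, replace $h_j$ by $h_j-\pi_j$. This does not change $w_j(B)$. The new entries are $-\pi_j(x_i)1\{i\le j\}$, and the mirror image of the argument applies.

*Step 3: splitting.* Split a nonempty sub-block $B$ at a weighted median $i$ into $B^-$, $\{i\}$ and $B^+$, so that $W(B^\pm)\le W(B)/2$. Repeating this defines a deterministic binary tree in each cell. In a cell of weight $W$, there are at most $2^l$ nodes at depth $l$, each of weight at most $2^{-l}W$.

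For a node $B$ put
$$X_B^2=\|\Pi_{B^-}\varepsilon_{B^-}\|^2+\varepsilon_i^2+\|\Pi_{B^+}\varepsilon_{B^+}\|^2,\qquad U_B=X_B+S_B/\sqrt{W(B)}.$$
We have $X_B\ge\|\Pi_B\varepsilon_B\|$, because $X_B$ is the length of a projection onto a larger space. So by (A.2), a bad node at depth $l$ satisfies
$$U_B^2>s_l:=2^l\lambda^2/(4W).$$

Start from the cells and singletons, and split bad blocks until none remain. Every final block is either an initial block or one of the three pieces of a bad node. The initial blocks contribute at most $c\sigma^2m$ to the expectation of (A.1). Hence
$$\mathbb EZ_\lambda^2\le c\sigma^2m+\sum_{\text{cells}}\ \sum_{l\ge0}\ \sum_{B\text{ at depth }l}\mathbb E\big[U_B^2\,1\{U_B^2>s_l\}\big]. \tag{A.3}$$

*Step 4: truncation.* The quantity $U_B$ is a seminorm of the error vector. For i.i.d. centered variables $\xi_i$ and $q\in\{2,6\}$, we have
$$\mathbb EU_B(\xi)^q\le c\,\mathbb E|\xi_1|^q.$$
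Indeed, the Marcinkiewicz–Zygmund and Minkowski inequalities give $\mathbb E|\sum u_i\xi_i|^q\le c\|u\|^q\,\mathbb E|\xi_1|^q$. The quantity $X_B^2$ is a sum of at most $2k+3$ squares of such sums with $\|u\|=1$, and Doob's inequality handles $S_B$.

Fix $s>0$. Write $\varepsilon=\xi'+\xi''$, where $\xi_i'$ and $\xi_i''$ are the centered versions of $\varepsilon_i1\{\varepsilon_i^2\le s\}$ and $\varepsilon_i1\{\varepsilon_i^2>s\}$. Since $U_B\le2\max\{U_B(\xi'),U_B(\xi'')\}$,
$$\mathbb E\big[U_B^2\,1\{U_B^2>s\}\big]\le\frac{64}{s^2}\,\mathbb EU_B(\xi')^6+4\,\mathbb EU_B(\xi'')^2\le c\,\mathbb E\min(\varepsilon_1^6/s^2,\ \varepsilon_1^2).$$
As $2^l=s_l/s_0$, a cell of weight $W$ contributes to (A.3) at most
$$\frac c{s_0}\,\mathbb E\sum_{l\ge0}\min(\varepsilon_1^6/s_l,\ s_l\varepsilon_1^2)\le\frac{4c}{s_0}\,\mathbb E\varepsilon_1^4.$$
The last step sums two geometric series, split at $s_l=\varepsilon_1^2$. Finally, $1/s_0=4W/\lambda^2$, and the weights of the cells sum to $Q_m$. ∎

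### A.2. Proof of Theorem 3

By scaling, take $\sigma=1$. Write $e_m=\hat\beta_m-\beta^0$, $L_m=\|e_m\|^2$ and $Z_m=Z_{\lambda_m}$. After subtracting $\|\varepsilon\|^2$, the criterion minimized by $\hat m$ is
$$S_m=L_m-2\langle\varepsilon,e_m\rangle+2\,\mathrm{df}_m.$$

We use the following result of Tibshirani and Taylor (2012). The map $y\mapsto\hat\beta_m$ is 1-Lipschitz, and for almost every $y$ its Jacobian is an orthogonal projection of rank $\mathrm{df}_m$. In particular, Stein's identity gives $\mathbb E\,\mathrm{df}_m=\mathbb E\langle\varepsilon,e_m\rangle$.

Let $m_0$ be the smallest element of $\mathcal M$ that is at least $m_*$, so that $m_0\le2m_*$. For $m\ge m_0$ we have $\lambda_mC\le m_*$. Thus (10) and (9) give
$$L_m+\lambda_mV(\hat\beta_m)\le3m_*+Z_m^2,\qquad|\langle\varepsilon,e_m\rangle|\le2m_*+Z_m^2\qquad(m\ge m_0). \tag{A.4}$$
By Lemma 3, $\mathbb EZ_m^2\le cm$. (For $m=n$ we have $\lambda_m=0$ and $Z_m=\|\varepsilon\|$, so this is immediate.) With Stein's identity, it follows that $\mathbb ES_{m_0}^+\le cm_*$.

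*The case $\hat m<m_0$.* The penalty $V(\hat\beta)$ is nonincreasing in $\lambda$, so $V(\hat\beta_{\hat m})\le V(\hat\beta_{m_0})$. Using (9) at $\lambda_{m_0}$ and then (A.4),
$$2\langle\varepsilon,e_{\hat m}\rangle\le\tfrac12L_{\hat m}+3Z_{m_0}^2+4m_*.$$
Since $S_{\hat m}\le S_{m_0}$, we get $\frac12L_{\hat m}\le S_{m_0}+3Z_{m_0}^2+4m_*$. This case contributes at most $cm_*$ to the risk.

*The case $\hat m\ge m_0$.* Here $\frac12L_{\hat m}\le S_{m_0}+\max_{m\ge m_0}(\frac12L_m-S_m)$. It suffices to show that the positive part of the maximum has expectation at most $m_*+c$. We use three estimates.

(i) The variable $Z_m$ is a 1-Lipschitz function of $\varepsilon$. By Gaussian concentration, there is a constant $A$, depending only on $k$, such that $\mathbb E(Z_m^2-Am)^+\le4e^{-m/4}$.

(ii) Let $g_1,\dots,g_m$ be the orthonormal vectors of Lemma 2, or the coordinate vectors if $m=n$. By (7) and Lemma 1(b), $|\langle y-\hat\beta_m,g_l\rangle|\le\lambda_mV(g_l)\le b$. Therefore
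$$L_m\ge Y_m:=\sum_{l=1}^m\{(|\langle\varepsilon,g_l\rangle|-b)^+\}^2.$$
The summands are i.i.d. and nonnegative. Denote their mean by $2a$, a positive number depending only on $k$. Chernoff's bound gives $\mathbb E(am-Y_m)^+\le am\,e^{-m/c}$.

(iii) Fix $0<t\le1/4$. The map $\varepsilon\mapsto\varepsilon-te_m$ is Lipschitz and injective, with Jacobian determinant $(1-t)^{\mathrm{df}_m}$ almost everywhere. Change variables by this map in the standard Gaussian integral; compare Ramer (1974). We obtain $\mathbb Ee^{G_m}\le1$, where
$$G_m=t\langle\varepsilon,e_m\rangle-\tfrac12t^2L_m+\mathrm{df}_m\log(1-t).$$
Hence $\mathbb E(G_m-t^2m)^+\le e^{-t^2m}$. Since $-\log(1-t)\le t/(1-t)$, we also have
$$\langle\varepsilon,e_m\rangle-\mathrm{df}_m\le t\langle\varepsilon,e_m\rangle+\tfrac t2L_m+G_m^+/t.$$

Combining the last inequality with (A.4) and (ii), for $m\ge m_0$,
$$\begin{aligned}\tfrac12L_m-S_m&\le m_*+2tZ_m^2-\tfrac14Y_m+\tfrac2tG_m^+\\&\le m_*+2t(Z_m^2-Am)^++\tfrac14(am-Y_m)^++\tfrac2t(G_m-t^2m)^++\big(2tA+2t-\tfrac a4\big)m.\end{aligned}$$
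Choose $t=\min\{1/4,\ a/(8A+8)\}$, which makes the last term nonpositive. By (i)–(iii), the expectations of the three random terms sum over $m$ to at most $c$. ∎

### A.3. Proof of Theorem 4

Put $r=k+1$ and $\mu=\lambda n^k=\sigma H^{k+1/2}$, so that $\lambda V_B(v)=\mu\|\Delta^rv\|_{1,B}$.

*Step 1: interpolation inequalities.* For a block $B$ with $|B|\ge r$, and for $0\le l\le k$,
$$\|\Delta^lv\|_{\infty,B}\le c\,\big(|B|^{-l-1}\|v\|_{1,B}+|B|^{k-l}\|\Delta^rv\|_{1,B}\big). \tag{A.5}$$
To see this, use Lemma 1(a) to write $v=p+u$ on $B$, where $p$ is a polynomial and
$$u_i=\sum_{j\in R(B)}(\Delta^rv)_j\binom{i-j-1}{k}1\{i>j\}.$$
Then $\|\Delta^lu\|_{\infty,B}\le|B|^{k-l}\|\Delta^rv\|_{1,B}$. Equivalence of norms on polynomials, after rescaling $B$ to the unit interval, gives $\|\Delta^lp\|_{\infty,B}\le c|B|^{-l-1}\|p\|_{1,B}$ uniformly in $|B|\ge r$. Since $\|p\|_{1,B}\le\|v\|_{1,B}+\|u\|_{1,B}$, (A.5) follows.

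Next, for any block $B$ and any real $0<\nu\le|B|$,
$$\|\Delta^lv\|_{1,B}\le c\,\big(\nu^{-l}\|v\|_{1,B}+\nu^{r-l}\|\Delta^rv\|_{1,B}\big). \tag{A.6}$$
This is trivial if $\nu\le2r$. Otherwise, cover $B$ by sub-blocks of length $\lceil\nu\rceil$ with bounded overlap, such that any $r$ consecutive indices lie in one of them, and sum (A.5).

*Step 2: notation.* Let $v=\hat\beta-\beta$. For $0\le a\le H$, let $J_a$ be the set of indices within distance $a$ of $I$, and define
$$\mathcal E(a)=\|v\|_{J_a}^2+\mu\|\Delta^rv\|_{1,J_a}.$$
Rescaling $w$ in (7), we have $y-\hat\beta=(\Delta^r)^Tw$ with $\|w\|_\infty\le\mu$.

Apply Lemma 3 to the inputs in $J$ with $m=\lceil|J|/H\rceil$. For these inputs $Q_m\le|J|(H/n)^{2k}$. So on $J$ we can write $\varepsilon=z+(\Delta^r)^Tw'$, where $w'$ is supported on $R(J)$, $\|w'\|_\infty\le\mu/2$, and $\mathbb E\|z\|^2\le c\sigma^2|J|/H$. Put
$$\Gamma=\|\beta-\beta^0\|_J^2+\lambda V_J(\beta)+\|z\|^2.$$
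Since $|J|\le3|I|$, it suffices to prove that $\mathcal E(0)\le c(\Gamma+\sigma^2|J|/H)$.

*Step 3: a crude bound.* At most $2r$ rows of $\Delta^r$ meet $J$ without lying inside it. Let $\zeta$ be their contribution to $(\Delta^r)^Tw$ on $J$, so that $\|\zeta\|\le c\mu$. By (7), $\hat\beta_J$ is the trend filtering estimate on $J$ for the data $y_J-\zeta$. Applying (10) to that problem, with mean vector $\beta^0_J-\zeta$, yields
$$\mathcal E(H)\le c\,(\Gamma+\mu^2). \tag{A.7}$$

*Step 4: a local energy inequality.* Let $a\ge0$ and $\delta\ge2r$ satisfy $a+\delta\le H$. By rescaling a fixed smooth function, choose a cutoff $0\le\phi_i\le1$ that equals 1 on $J_a$, vanishes outside $J_{a+\delta/2}$, and satisfies $|\Delta^l\phi|\le c\delta^{-l}$ for $l\le r$. Every row of $\Delta^r$ that meets the support of $\phi$ lies inside $J_{a+\delta}$.

On $J$ we have $v=\beta^0-\beta+z-(\Delta^r)^T(w-w')$. Taking the inner product with the entrywise product $\phi v$ gives
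$$\tfrac12\sum_i\phi_iv_i^2+\langle w-w',\Delta^r(\phi v)\rangle\le\Gamma.$$
The discrete Leibniz rule reads
$$\Delta^r(\phi v)_j=\phi_{j+r}(\Delta^rv)_j+\sum_{l=0}^{k}\binom rl(\Delta^{r-l}\phi)_{j+l}(\Delta^lv)_j.$$
The sign condition in (7) implies
$$(w_j-w_j')(\Delta^rv)_j\ge\tfrac\mu2|(\Delta^rv)_j|-2\mu|(\Delta^r\beta)_j|.$$
Combining the last three displays,
$$\mathcal E(a)\le c\,\Gamma+c\mu\sum_{l=0}^k\delta^{l-r}\|\Delta^lv\|_{1,J_{a+\delta}}.$$

Apply (A.6) with $\nu=\eta\delta$, where $0<\eta<1$. The last term is then at most
$$c\eta\mu\|\Delta^rv\|_{1,J_{a+\delta}}+c\mu\eta^{-k}\delta^{-r}\|v\|_{1,J_{a+\delta}}.$$
Moreover,
$$\mu\eta^{-k}\delta^{-r}\|v\|_{1,J_{a+\delta}}\le\eta\|v\|^2_{J_{a+\delta}}+\eta^{-2k-1}\mu^2\delta^{-2r}|J|.$$
Fixing $\eta$ small enough, depending only on $k$, we conclude that
$$\mathcal E(a)\le2^{-2r-1}\,\mathcal E(a+\delta)+c\,\Gamma+c\mu^2|J|\delta^{-2r}. \tag{A.8}$$

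*Step 5: iteration.* Start from $a=0$ and apply (A.8) with $\delta=H2^{-s}$ for $s=1,\dots,S$. Here $S$ is the largest integer with $H2^{-S}\ge2r$, or $S=0$ if there is no such positive integer. The errors form convergent geometric series, so
$$\mathcal E(0)\le2^{-(2r+1)S}\,\mathcal E(H)+c\,\Gamma+c\mu^2|J|H^{-2r}.$$
The last term equals $c\sigma^2|J|/H$. Since $2^{-S}\le4r/H$, the bound (A.7) shows that the first term is at most $c(\Gamma+\sigma^2)$. As $|J|\ge H$, the proof is complete. ∎

### A.4. Proof of Theorem 5

*Step 1: reduction to a dual vector.* Put $\tilde r=y-\tilde\beta$ and $g_j(x)=\{(x-t_j)^+\}^k/k!$. The optimality conditions for $\tilde f$ say that $\tilde r$ is orthogonal to polynomials of degree at most $k$, that $|\langle\tilde r,g_j\rangle|\le\lambda$ for all $j$, and that
$$\langle\tilde r,\tilde\beta\rangle=\lambda\,\mathrm{TV}(\tilde f^{(k)})\ge\lambda V(\tilde\beta).$$
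The first condition gives $\tilde r=D^Tu$ for some $u$. Let $M=\|u\|_\infty$ and $d=\|\hat\beta-\tilde\beta\|$. Using (7) as well,
$$d^2=\langle\tilde r-(y-\hat\beta),\ \hat\beta-\tilde\beta\rangle\le(M-\lambda)\,V(\hat\beta). \tag{A.9}$$

Extend the grid to all integer indices, extend $u$ and $\tilde r$ by zero, and put $\kappa=\|\Delta^2u\|_\infty$. By (8), the numbers $(Dg_j)_l$, $l\in\mathbb Z$, are nonnegative, sum to one, and vanish for $|l-j|>k$. So $\langle\tilde r,g_j\rangle$ is a weighted average of the $u_l$ with $|l-j|\le k$.

Choose $j$ with $|u_j|=M$, say $u_j=M$. The differences $u_j-u_{j\pm1}$ are nonnegative, and their sum is at most $\kappa$. Hence $u_l\ge M-k^2\kappa$ for $|l-j|\le k$, and therefore
$$M\le\lambda+k^2\kappa. \tag{A.10}$$

*Step 2: bounding $\kappa$.* For an integer $1\le\nu\le n$, let $A$ be the operator that averages $\nu$ consecutive forward shifts. Then $\|A^2\Delta^2u\|_\infty\le4M/\nu^2$. Also $\mathrm{Id}-A^2=-G\Delta$, where $G$ is a convolution whose kernel is monotone, lies in $[0,1]$, and is supported on at most $2\nu$ consecutive points.

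Apply the identity
$$\mathrm{Id}=A^2\sum_{l=0}^{k-2}(\mathrm{Id}-A^2)^l+(-G\Delta)^{k-1}$$
to $\Delta^2u$. Up to sign and a shift, $\Delta^{k+1}u=n^{-k}\tilde r$. So
$$\kappa\le cM\nu^{-2}+cn^{-k}\nu^{k-2}\|G\tilde r\|_\infty. \tag{A.11}$$
Since $\tilde r=\varepsilon-(\tilde\beta-\beta^0)$,
$$\|G\tilde r\|_\infty\le\|G\varepsilon\|_\infty+\sqrt{2\nu}\,(\|\hat\beta-\beta^0\|+d).$$
By summation by parts, $\|G\varepsilon\|_\infty$ is at most the largest absolute sum of errors over a block of length at most $2\nu$. Doob's inequality, applied on $O(n/\nu)$ stretches of length $4\nu$, gives $\mathbb E\|G\varepsilon\|_\infty^4\le cn\nu\sigma^4$.

*Step 3: the choice of scale.* Take $\nu=\lceil n\,\bar m^{-(2k+2)/(2k+1)}\rceil$, which tends to infinity by assumption. Then
$$(n/\nu)^{1/4}\le\sqrt{\bar m},\qquad n^{-k}\nu^{k+1/2}\asymp\sigma\sqrt{\bar m}/C.$$
Theorem 2 gives $\|\hat\beta-\beta^0\|=O_{\mathbb P}(\sigma\sqrt{\bar m})$ and $V(\hat\beta)=O_{\mathbb P}(C)$.

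Substitute (A.10) into (A.11). For large $n$, the term $ck^2\kappa\nu^{-2}$ can be absorbed on the left, leaving
$$\kappa\le\frac{c}{\nu^2}\Big\{\lambda+\frac{\sigma\sqrt{\bar m}}{C}\big(O_{\mathbb P}(\sigma\sqrt{\bar m})+d\big)\Big\}.$$
Now (A.9) and (A.10) give
$$d^2\le O_{\mathbb P}(\nu^{-2})\,\big(\sigma^2\bar m+\sigma\sqrt{\bar m}\,d\big).$$
Solving this quadratic inequality yields $d^2=O_{\mathbb P}(\sigma^2\bar m/\nu^2)$, which is the claim. ∎
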